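\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\NS}{NS}

\title[Punctual Hilbert schemes of K3 surfaces]{Automorphisms and Mori dream structures of the punctual Hilbert schemes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
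For every $n\ge 2$, we show that the Hilbert scheme of $n$ points on a K3 surface of Picard number at least two has infinitely many automorphisms, with finitely many exceptional N\'eron-Severi lattices. We then classify the Mori dream spaces among the Hilbert schemes of $n\ge 50$ points on K3 surfaces. Apart from Picard number one there is exactly one case: $n=50$ and the N\'eron-Severi lattice is the hyperbolic plane (Theorem \ref{main}).
\end{abstract}

\maketitle

\section{Introduction}

In this note $S$ is a complex projective K3 surface, $\rho$ is its Picard number and $d:=|\det \NS(S)|$. For $n\ge2$, we write $S^{[n]}$ for the Hilbert scheme of $n$ points and $S^{(n)}$ for the symmetric product. The even unimodular lattice of signature $(1,1)$ is denoted by $U$. We abbreviate Mori dream space (\cite{HK00}) to MDS.

Answering a question of Wandel, Oguiso \cite[Thm. 1.2]{Og14b} proved that if $\rho=2$ and $d=17$, then $\Aut(S)$ is finite and $\Aut(S^{[2]})$ is infinite. He deduced that $S^{(2)}$ is a MDS while its crepant resolution $S^{[2]}$ is not. Related examples are in \cite{Am09}. These constructions use Beauville's involutions, which are biregular on the Hilbert squares of quartic surfaces without lines. They leave open the following:

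\begin{question}\label{question}
For which pairs $(S,n)$ is $\Aut(S^{[n]})$ infinite? For which pairs is $S^{[n]}$ a MDS?
\end{question}

We prove:

\begin{theorem}\label{main}
Let $S$ be a projective K3 surface and $n\ge2$.

(1) If $\rho=2$ and $d\ge 16(n-1)(n+3)^3$, then $|\Aut(S^{[n]})|=\infty$. For each $n$, only finitely many lattices of rank $\ge2$ occur as $\NS(S)$ with $|\Aut(S^{[n]})|<\infty$.

(2) If $\rho=2$ and $d\ge256$, then $S^{[n]}$ is not a MDS, whatever $n$ is.

(3) Let $n\ge50$. Then $S^{[n]}$ is a MDS if and only if either $\rho=1$, or $n=50$ and $\NS(S)\simeq U$. In all the other cases $|\Bir(S^{[n]})|=\infty$.
\end{theorem}

If $\rho=2$, then $\Aut(S)$ is finite exactly when $\NS(S)$ contains a non-zero vector of square $0$ or $-2$ (\cite{PS71}). Moreover every even hyperbolic lattice of rank two is some $\NS(S)$ (\cite[Cor. 2.9]{Mo84}). So Wandel's question has an affirmative answer for every $n$, and all but finitely many of the infinitely many candidate lattices provide one.

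\begin{corollary}\label{chow}
Assume that $|\Aut(S)|<\infty$ and $\rho\ge2$. For every $n\ge51$, the target of the Hilbert-Chow morphism $S^{[n]}\to S^{(n)}$ is a MDS and its source is not. The bound $51$ is optimal. The same conclusion holds for all $n\ge2$ outside a finite set of pairs $(\NS(S),n)$.
\end{corollary}

\begin{remark}
The closest earlier result known to us is due to Denisi, Onorati, Rizzo and Viktorova \cite[Sect. 2]{DORV26}. In a \emph{fixed} deformation type of hyperk\"ahler manifolds, they show that finitely many Picard lattices of rank $\ge3$ have finite $\Bir$. Theorem \ref{main} (1) concerns the smaller group $\Aut$, while (2) and (3) are uniform in $n$. For $\rho=1$, the groups $\Aut(S^{[n]})$ and $\Bir(S^{[n]})$ are finite (\cite[Cor. 5.2]{Og14a}) and are computed in \cite{Ca18}, \cite{BC20}. Nef cones for some surfaces with $\rho=2$ are described in \cite{DER25}, \cite{Yo26}.
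\end{remark}

\begin{remark}
We start from the description of the cones of $S^{[n]}$ by Markman and by Bayer and Macr\`i. The idea of examining the farthest face of a hyperbolic polyhedron is Nikulin's method of narrow parts (\cite{Ni00}, see also \cite{Al12}). Showing that a chamber is infinite by means of its symmetries is also a standard device for reflection groups. Nikulin studied the full reflection groups of $U\oplus\langle-2k\rangle$ for $k\le60$ (see \cite{Ni00}), and the lattice of our case $n=50$ is among these. Here only some of the reflections are allowed, and we do not use the tables of \cite{Ni00} or \cite{Al12}.
\end{remark}

\begin{remark}
Our answer to Question \ref{question} is not complete in two respects. We do not list the finitely many exceptions to Corollary \ref{chow} with $n\le49$. Also, the bound in Theorem \ref{main} (1) does not reach Oguiso's example, and we do not know its optimal order. That order is at least $n^2$, as the nef cone of $S^{[n]}$ is simplicial when $\NS(S)\simeq U(k)$ and $2\le k\le 8n/9$ (\cite{DER25}).
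\end{remark}

\section{A lattice theoretic criterion}

Put $N:=\NS(S)$ and $m:=n-1$. With the Beauville-Bogomolov form,
$$L:=\NS(S^{[n]})=N\oplus\Z\delta,\qquad \delta^2=-2m,\qquad |\det L|=2md.$$
Let $\sC\subset L\otimes\R$ be the positive cone. We view $\sC/\R_{>0}$ as a hyperbolic space of dimension $\rho$. A cone in $\overline{\sC}$ is called \emph{finite} if it is generated by finitely many rational vectors. For $r^2<0$ we put $|r|:=\sqrt{-r^2}$ and $\hat r:=r/|r|$.

\begin{definition}
A \emph{short root} is an $\alpha\in L$ with $\alpha^2=-2$. A \emph{long root} is a $\beta\in L$ with $\beta^2=-2m$ and $\beta\equiv\pm\delta \bmod mL$. The \emph{walls} are the hyperplanes orthogonal to roots. The \emph{chambers} are the closures of the components of their complement in $\sC$.
\end{definition}

A long root $\beta$ is primitive and $\beta\cdot L\subset m\Z$. If $\alpha$ is short and $\beta,\beta'$ are long, then
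\begin{equation}\label{products}
\hat\alpha\cdot\hat\beta\in\frac{\sqrt m}{2}\,\Z,\qquad \hat\beta\cdot\hat\beta'\in\pm1+\frac m2\,\Z .
\end{equation}
An isometry $\gamma$ of $L$ with $\gamma(\delta)\equiv\pm\delta\bmod mL$ preserves the roots. This applies to the reflections in roots, so the group $W$ which they generate permutes the chambers transitively. We say that $(N,m)$ is \emph{of finite type} if the chambers are finite.

We name a facet of a chamber by its inward root, and call it short or long accordingly. Distinct facets $r,r'$ satisfy $r\cdot r'\ge0$. They are \emph{neighbours} if they meet, possibly at infinity, and then $\hat r\cdot\hat r'\le1$. By (\ref{products}), for $m\ge5$ a short and a long neighbour are orthogonal, and two long neighbours meet only at infinity.

\begin{proposition}\label{criterion}
(1) If $\Aut(S^{[n]})$ is finite, then the nef cone of $S^{[n]}$ is finite. If moreover $\rho\ge2$, each of its facets is orthogonal to some $R\in N\oplus\Z\frac{\delta}{2m}$ with $-(n+3)/2\le R^2<0$.

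(2) The following are equivalent: (i) $S^{[n]}$ is a MDS; (ii) $\Bir(S^{[n]})$ is finite; (iii) $(N,m)$ is of finite type.
\end{proposition}

\begin{proof}
This collects known results; compare \cite[Cor. 3.10]{De22}. Let $\Lambda=\Z\oplus N\oplus\Z$ be the Mukai lattice, with $(b_0,b_1,b_2)^2=b_1^2-2b_0b_2$. Put $v=(1,0,-m)$ and identify $L$ with $v^\perp$, where $\delta=(1,0,m)$. By \cite[Thms. 12.1, 12.3]{BM14}:

(a) the nef cone is a chamber for the hyperplanes $a^\perp$, where $a\in\Lambda$, $a^2\ge-2$ and $0\le a\cdot v\le m$;

(b) the closed movable cone is a chamber for the hyperplanes $a^\perp$, where $a\in\Lambda$ and $(a^2,a\cdot v)$ is $(-2,0)$, $(0,1)$ or $(0,2)$.

In (a), the projection $R$ of $a$ to $L\otimes\Q$ lies in $N\oplus\Z\frac{\delta}{2m}$, and $R^2=a^2-(a\cdot v)^2/2m\ge-(n+3)/2$. In (b), doubling $a$ turns the second type into the third. The map $a\mapsto v-ma$ is a bijection from the third type onto the long roots congruent to $\delta$. So the closed movable cone is a chamber in our sense.

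The groups $\Aut$ and $\Bir$ have finite cones as fundamental domains on the rational hulls of the nef and movable cones (\cite{MY15}, \cite[Thm. 6.25]{Ma11}). This gives (1) and (ii)$\Rightarrow$(iii). If (iii) holds, $\Bir$ fixes the sum of the primitive generators of the movable cone, which lies in $\sC$. So its image in $O(L)$ is finite. The kernel fixes a polarization and is finite as well. This gives (ii).

The implication (i)$\Rightarrow$(iii) is part of the definition of a MDS. For the converse, recall from \cite{MY15} that
\begin{equation}\label{locfin}
\parbox{0.8\textwidth}{for vectors $r\in L$ of bounded square, only finitely many hyperplanes $r^\perp$ meet the interior of a given finite cone.}
\end{equation}
So under (iii) the hyperplanes in (a) cut the movable cone into finitely many finite cones. These are the nef cones of birational hyperk\"ahler models (\cite[Thms. 1.2, 12.1]{BM14}). A nef divisor on such a model is semi-ample: by the base point free theorem if it is big, and by \cite[Thm. 1.5]{BM14}, \cite{Mt17} otherwise.
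\end{proof}

\begin{lemma}\label{cusp}
Let $(N,m)$ be of finite type and let $e\in L$ be a non-zero isotropic vector. Then the roots orthogonal to $e$ span $e^\perp$.
\end{lemma}

\begin{proof}
We may assume $e\in\overline\sC$. Take $\xi\in L$ in the interior of a chamber $P$, and replace $e$ by a $W$-translate minimizing the positive integer $\xi\cdot e$. Then $e\in P$. Being isotropic, $e$ spans an extremal ray of $P$. So the facets through $e$ span $e^\perp$.
\end{proof}

\begin{lemma}\label{summand}
Let $N=N_1\oplus N_2$ with $N_2$ negative definite. If $(N,m)$ is of finite type, then so is $(N_1,m)$.
\end{lemma}

\begin{proof}
Put $L_1=N_1\oplus\Z\delta$. Let $r=r_1+r_2$ be a root with $r_1\in L_1$ and $0\ne r_2\in N_2$. Then $r_2^2\le-2$, and $r_2^2\le-2m^2$ if $r$ is long. So $r_1^2\ge0$, and $r^\perp$ either contains $L_1$ or misses its positive cone. Hence each chamber of $L_1$ is the intersection of $L_1\otimes\R$ with a chamber of $L$.
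\end{proof}

\section{Narrow parts and proof of Theorem \ref{main} (1), (2)}

\begin{lemma}\label{narrow}
In a real hyperbolic quadratic space, let $\xi^2=1$ and $s^2=s_1^2=s_2^2=-1$. Assume that $K:=s\cdot\xi>0$, that $0<s_i\cdot\xi\le\eta_iK$, and that $u_i:=s\cdot s_i$ satisfies $|u_i|\le1$. Put
$$w:=s_1\cdot s_2,\qquad h_i:=\eta_i+|u_i|,\qquad \sigma_i:=\sqrt{1+2\eta_i|u_i|+\eta_i^2}.$$
Then $w+u_1u_2<h_1h_2+\sigma_1\sigma_2$. If the space has dimension $3$, the Gram determinant $D$ of $s_1,s,s_2$ satisfies
\begin{equation}\label{det}
0\le D=(w+u_1u_2)^2-(1-u_1^2)(1-u_2^2)<(h_1\sigma_2+h_2\sigma_1)^2 .
\end{equation}
In particular $D<64$ if $\eta_1=\eta_2=1$.
\end{lemma}

\begin{proof}
The vectors $O=(\xi+Ks)/\sqrt{1+K^2}$ and $a_i=s_i+u_is$ lie in $s^\perp$. We have $O^2=1$, $a_i^2=u_i^2-1$ and $a_1\cdot a_2=w+u_1u_2$. Write $a_i=x_iO+b_i$ with $b_i\perp O$. Then
$$|x_i|=\frac{|s_i\cdot\xi+u_iK|}{\sqrt{1+K^2}}<h_i,\qquad -b_i^2=1-u_i^2+x_i^2<\sigma_i^2 .$$
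The first assertion follows by the Cauchy-Schwarz inequality. In dimension $3$ the $b_i$ lie on one line, and $D=(a_1\cdot a_2)^2-a_1^2a_2^2=-(x_1b_2-x_2b_1)^2$.
\end{proof}

Three consecutive sides of a convex polygon have linearly independent normals, so $D>0$ for them. Given a point $\xi$ inside the polygon, we call a side \emph{farthest} if its inward unit normal $s$ maximizes $s\cdot\xi$. A farthest side and its two neighbours satisfy $0<D<64$.

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $\rho=2$ and let $\Aut(S^{[n]})$ be finite. Apply Proposition \ref{criterion} (1) to a farthest side of the nef cone and its neighbours. We obtain three independent vectors in the lattice $N\oplus\Z\frac{\delta}{2m}$, whose determinant is $d/2m$. Their Gram determinant is less than $64((n+3)/2)^3$. Hence $d<16(n-1)(n+3)^3$.

There are finitely many binary lattices of bounded determinant. For $\rho\ge3$ we use $\Aut(S)\subset\Aut(S^{[n]})$ and the finiteness of the set of lattices $\NS(S)$ of rank $\ge3$ with $\Aut(S)$ finite (\cite{Ni83}, \cite{Ni85}, \cite{Vi07}).
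\end{proof}

\begin{lemma}\label{index}
Let $\rho=2$. Let $r_1,r_2,r_3$ be independent roots and $D$ the Gram determinant of the $\hat r_i$. Then $d\le4D$. Unless exactly one $r_i$ is long, $md\le4D$.
\end{lemma}

\begin{proof}
Suppose that $j$ of the roots are long. The $r_i$ span a sublattice of determinant $8m^jD$. Long roots are congruent modulo $mL$ up to sign, so its index is divisible by $m^{j-1}$ if $j\ge1$. For $j=0,1,2,3$ we get respectively that $md$, $d$, $md$, $m^2d$ is at most $4D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
If $S^{[n]}$ is a MDS, the chambers are finite polygons. Lemma \ref{index}, applied at a farthest side, gives $d<256$.
\end{proof}

\begin{lemma}\label{threeshort}
Let $\alpha_1,\alpha,\alpha_2$ be $(-2)$-vectors in a lattice of signature $(1,2)$. Assume that $x_i:=\alpha\cdot\alpha_i\in\{0,1,2\}$, and that $0<\alpha_i\cdot\xi\le\alpha\cdot\xi$ for some $\xi$ with $\xi^2=1$. Let $2\Delta$ be their Gram determinant. Then either $\Delta<168$, or $x_1=x_2=2$ and $\Delta=(\alpha_1\cdot\alpha_2+2)^2\le225$.
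\end{lemma}

\begin{proof}
Here $\Delta=4D$. If some $x_i\le1$, then (\ref{det}) gives $\Delta<4(3+2\sqrt3)^2<168$. Otherwise it gives $\Delta=(\alpha_1\cdot\alpha_2+2)^2<256$.
\end{proof}

\section{K3 surfaces with an elliptic fibration}

In this section and the next, we assume that
\begin{center}
$m\ge49$, $\rho\ge2$, and $(N,m)$ is of finite type.
\end{center}
By Witt's theorem, $\beta^\perp\simeq N\otimes\Q$ as rational quadratic spaces for every long root $\beta$. We first prove:

\begin{proposition}\label{elliptic}
If $N$ is isotropic, then $m=49$ and $N\simeq U$.
\end{proposition}

Fix a primitive isotropic $f\in N\cap\overline\sC$. Write $f\cdot N=t\Z$ with $t>0$, choose $g\in N$ with $f\cdot g=t$, and put $N_f:=N\cap f^\perp$. Every $x\in L$ has the form
$$x=q(x)g-k(x)\delta+\lambda,\qquad q(x)=\frac{x\cdot f}{t},\quad k(x)=\frac{x\cdot\delta}{2m},\quad\lambda\in N_f .$$
The long roots are the vectors $\pm(\delta+mx)$ with $x^2=-4k(x)$. As $N_f$ is negative semi-definite, the roots orthogonal to $f$ are the short roots in $N_f$ and the vectors $\pm(\delta+myf)$, $y\in\Z$. By Lemma \ref{cusp}, short roots span $N_f/\Z f$ over $\Q$.

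For an odd prime $p$ with $p^2<m$ and an integer $c$ prime to $p$, put
$$\nu:=\frac{p}{2m}\delta-\frac ctf,\qquad\text{so that}\qquad \nu\cdot x=pk(x)-cq(x),\quad \nu^2=-\frac{p^2}{2m}.$$

\begin{claim}\label{clean}
Let $r$ be a root and let $0\ne\zeta\in\overline\sC$ be orthogonal to $r$ and $\nu$. If $r$ is short, then $r\cdot\nu=0$. If $r=\delta+mx$ is long, then $\zeta$ is isotropic and proportional to $x+\frac{2c}{pt}f$.
\end{claim}

\begin{proof}
We have $(r\cdot\nu)^2\le r^2\nu^2$. For $r$ short the right side is $p^2/m<1$, while $r\cdot\nu\in\Z$. For $r$ long the inequality reads $|m(x\cdot\nu)-p|\le p$, so $r\cdot\nu=-p$. Then $r-\frac{2m}{p}\nu=m(x+\frac{2c}{pt}f)$ is orthogonal to $r$ and $\nu$, and hence to itself and to $\zeta$. It is non-zero, as $2c/pt\notin\Z$.
\end{proof}

For $\lambda\in N_f$ we put
\begin{equation}\label{cuspvector}
x_0:=pg-c\delta+\lambda,\qquad Q:=x_0^2/2,\qquad e:=ptx_0-Qf .
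\end{equation}
Then $e^2=e\cdot\nu=0$ and $e\cdot f=p^2t^2$.

\begin{claim}\label{residue}
We have $\lambda^2/2\not\equiv mc^2\bmod p$ for all $\lambda\in N_f$. In particular $p\nmid m$.
\end{claim}

\begin{proof}
Otherwise $p\mid Q$. Suppose that a long root $\delta+mx$ is orthogonal to $e$. By Claim \ref{clean}, $x=jx_0+yf$ with $j\ne0$. Here $j,y\in\Z$, because $p,c$ are coprime and $f$ is primitive. The equation $x^2=-4k(x)$ becomes $jQ+ypt=-2c$, which is impossible modulo $p$. So all roots orthogonal to $e$ are short, and hence orthogonal to $\nu$. By Lemma \ref{cusp}, $\nu$ is proportional to $e$, contradicting $\nu^2<0$.
\end{proof}

\begin{claim}\label{rank}
We have $\rho\le3$, and $m\ge50$ if $\rho=3$.
\end{claim}

\begin{proof}
Use Claim \ref{residue} with $(p,c)=(5,1)$. If $\rho\ge4$, then $N_f$ contains $A_1^2$ or $A_2$, on which $\lambda^2/2$ takes every value modulo $5$. If $\rho=3$, then $\lambda^2/2$ takes the value $-1\equiv49\bmod5$.
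\end{proof}

\begin{claim}\label{smallindex}
If $\rho=2$, then $t\le2$.
\end{claim}

\begin{proof}
Here $d=t^2$. A long side $\beta$ of a chamber cannot have two short neighbours. Indeed, they would span the isotropic plane $\beta^\perp$, so their product $X\ge0$ would make $X^2-4$ a non-zero square.

Fix $\xi$ inside a chamber with $\xi^2=1$. Give a side $r$ the weight $\hat r\cdot\xi$ if it is short and $2\hat r\cdot\xi$ if it is long. Apply Lemma \ref{narrow} to a side of maximal weight and its neighbours. A neighbour of the same kind has $\eta_i=1$. A long neighbour of a short side has $(\eta_i,u_i)=(1/2,0)$. A short neighbour of a long side has $(\eta_i,u_i)=(2,0)$, and there is at most one such.

Suppose that exactly one of the three roots is long. It is not the middle one, so $0\le w<1+\sqrt5<\sqrt m/2$. Then $w=0$ by (\ref{products}), and $D\le0$ by (\ref{det}), a contradiction. Hence Lemma \ref{index} and (\ref{det}) give $mt^2<4(4+2\sqrt5)^2<288$.
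\end{proof}

\begin{claim}\label{ranktwo}
If $\rho=2$, then $m=49$ and $t=1$, that is, $N\simeq U$.
\end{claim}

\begin{proof}
Take $\lambda=0$ in (\ref{cuspvector}) and assume $0<c<pt/2$. The line $\nu^\perp$ is the geodesic from $f$ to $e$. A short root orthogonal to $\nu$ has the form $jx_0+yf$ with $j(jQ+ypt)=-1$. We call $(p,c)$ \emph{free} if $Q\not\equiv-1\bmod pt$. In that case the geodesic meets no wall, by Claim \ref{clean}.

All these free geodesics lie in one chamber $P$. To see this, consider the function $x\mapsto (\delta\cdot x)/(mf\cdot x)$. It takes integer values on the walls through $f$, and the value $2c/pt\in(0,1)$ on $\nu^\perp$. The other walls miss a fixed horoball at $f$, and the part of this horoball where the function lies in $(0,1)$ is connected.

Let $\xi_0\in\sC$ be the sum of the primitive generators of $P$. It is fixed by every isometry of $L$ preserving $P$.

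\emph{Suppose that $m\ge50$.} Take $p=7$. By Claim \ref{residue}, $7\nmid m$. The residues $Q\equiv-mc^2\bmod7$ for $c=t,2t,3t$ are therefore non-zero and distinct. So two of these values, say $c$ and $c'$, are free.

Put $b:=\gcd(Q,7t)$. It divides $t$, and hence $c$. Choose $j,y\in\Z$ with $jQ+7ty=-c$, and put $\beta:=\delta+2m(jx_0+yf)$. One computes $\beta^2=-2m$ and $\beta\cdot e=0$. As $\beta\cdot L\subset2m\Z$, we have $L=N'\oplus\Z\beta$ for some $N'$. As $\beta/2m\equiv\delta/2m\bmod L$, the lattices $N'$ and $N$ have the same discriminant form.

The even hyperbolic binary lattices of determinant $-1$ or $-4$ are $U$, $U(2)$ and $\langle2\rangle\oplus\langle-2\rangle$. They are distinguished by their discriminant forms, and each has a single orbit of primitive isotropic vectors. So some isometry $\gamma$ of $L$ sends $\delta$ to $\beta$ and $f$ to the primitive vector $e_c:=e/b$. It preserves $\sC$ and the roots. Both $P$ and $\gamma^{-1}(P)$ contain $f$. After composing $\gamma$ with an element of $W$ fixing $f$, we may thus assume $\gamma(P)=P$.

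Hence $\xi_0\cdot f=\xi_0\cdot e_c$, and likewise $\xi_0\cdot f=\xi_0\cdot e_{c'}$. The triangle inequality in the negative definite space $\xi_0^\perp$ now gives
$$\sqrt{e_c\cdot e_{c'}}\le\sqrt{f\cdot e_c}+\sqrt{f\cdot e_{c'}} .$$
But $f\cdot e_c=49t^2/b$, $f\cdot e_{c'}=49t^2/b'$ and $e_c\cdot e_{c'}=49t^2m(c-c')^2/bb'$. So $\sqrt m\le\sqrt b+\sqrt{b'}\le2\sqrt2$, a contradiction.

\emph{Suppose that $m=49$ and $t=2$.} We may assume $g^2\in\{0,2\}$. Put
$$\begin{array}{lll}
z_1=5g-\delta+5f,& z_2=3g-2\delta+33f&\text{if }g^2=0,\\
z_1=5g-4\delta+76f,& z_2=3g-\delta+7f&\text{if }g^2=2 .
\end{array}$$
Then $z_1^2=2$ and $z_2^2=4$. Each $z_i$ has the form $x_0+yf$, with $Q\equiv i\bmod pt$. So it lies on a free geodesic, and hence in the interior of $P$. All products in $L$ are even, so $x\mapsto-x+2(x\cdot z_i)z_i/z_i^2$ is an isometry of $L$. It sends $\delta$ to $-\delta$ modulo $49L$ and fixes $z_i$. So it preserves $P$, and $\xi_0\in\R z_i$. This cannot hold for both $i=1$ and $i=2$.
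\end{proof}

\begin{claim}\label{rankthree}
$\rho\ne3$.
\end{claim}

\begin{proof}
Let $\rho=3$, so that $m\ge50$ and $N_f=\Z f\oplus\Z C$ with $C^2=-2$. If $g\cdot C$ were even, $\Z C$ would be an orthogonal summand of $N$. This contradicts Lemma \ref{summand} and Claim \ref{ranktwo}. The same applies to $C+f$. Thus $g\cdot C$ is odd and $t$ is even.

Take $(p,c)=(7,1)$. The lattice $M:=L\cap\nu^\perp$ has the basis $f$, $C$, $7g-\delta$ and determinant $98t^2$. By Claim \ref{clean}, the walls meeting $\nu^\perp\cap\sC$ are exactly those of the $(-2)$-vectors of $M$. The polygons which they cut out in $\nu^\perp$ are sections of chambers, and so are finite.

Apply Lemma \ref{threeshort} at a farthest side of such a polygon. We have $\Delta=49t^2i^2\ge196$, where $i$ is the index in $M$ of the span of the three roots. Hence $\Delta=196$, $i=1$, and the three products are $2,2,12$. So all products in $M$ are even. But $(7g-\delta)\cdot C$ is odd.
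\end{proof}

Claims \ref{rank}, \ref{ranktwo} and \ref{rankthree} prove Proposition \ref{elliptic}.

\section{K3 surfaces without an elliptic fibration}

We keep the assumptions made at the beginning of Section 4.

\begin{proposition}\label{nonelliptic}
$N$ is isotropic.
\end{proposition}

Assume that $N$ is anisotropic. We derive a contradiction in four steps.

\begin{claim}\label{disc}
We have $\rho\le4$, and $d\ge5$, $12$, $21$ for $\rho=2$, $3$, $4$ respectively.
\end{claim}

\begin{proof}
The first assertion is Meyer's theorem. For $\rho=2$, $d$ is a non-square and $d\equiv0,1\bmod4$. For $\rho=3$, the form is anisotropic at two primes at least, and each of them divides $d/2$.

For $\rho=4$, there is a prime $p$ such that $N\otimes\Z_p$, with the form $x^2/2$, is a sublattice of the maximal order of the quaternion division algebra over $\Q_p$. So $-d/p^2$ is a square in $\Z_p$. For $p=2$ this gives $d\ge28$, and for $p\ge5$ it gives $d\ge25$. For $p=3$ the only value below $21$ is $d=18$. This is excluded, as the determinant of an even lattice of rank $4$ is $0$ or $1$ modulo $4$.
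\end{proof}

Fix a chamber $P$ and an interior point $\xi$ with $\xi^2=1$. For a long root $\beta$, the rational space $\beta^\perp$ is anisotropic. So a long facet is compact, and its neighbours are short and orthogonal to it. Let $\alpha$ be a \emph{short} facet for which $K:=\hat\alpha\cdot\xi$ is maximal among the short facets.

\begin{claim}\label{longfacet}
Every long facet $\beta$ has two neighbours whose product $X$ is at least $3$, and then $\eta:=(\hat\beta\cdot\xi)/K$ satisfies $\eta^2<4/(X-2)$. The facet $\alpha$ has at most one long neighbour.
\end{claim}

\begin{proof}
The neighbours of $\beta$ span $\beta^\perp$, so their Gram matrix is not negative definite. If all their mutual products were at most $2$, they would contain an extended Dynkin diagram. This would give a non-zero rational isotropic vector in $\beta^\perp$. So some product $X$ is at least $3$. Lemma \ref{narrow}, with $s=\hat\beta$, $u_i=0$ and $\eta_i=1/\eta$, gives $X/2<1+2/\eta^2$. In particular $\eta<2$.

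If $\beta_1,\beta_2$ are two long neighbours of $\alpha$, then Lemma \ref{narrow} with $s=\hat\alpha$ gives $0\le\hat\beta_1\cdot\hat\beta_2<9$. By (\ref{products}) this product is $1$. Then $\beta_1+\beta_2$ is a non-zero isotropic vector in $\beta_1^\perp$, a contradiction.
\end{proof}

\begin{claim}
$\rho\ne3,4$.
\end{claim}

\begin{proof}
If $\rho=3$, let $F$ be the facet $\alpha$ and put $V=\R\alpha$. If $\rho=4$, let $F$ be a two-dimensional face cut out on $\alpha$ by a short neighbour $\alpha'$, and put $V=\R\alpha+\R\alpha'$. At most one side of the polygon $F$ is cut out by a long facet. Such a side has right angles at both ends, so $F$ is then not a triangle. In any case $F$ has three consecutive sides cut out by short facets $\alpha_1,\alpha_2,\alpha_3$.

Write $\hat\alpha_i=a_i+\omega_i$ and $\xi=\xi'+\zeta$, with $\omega_i,\zeta\in V$ and $a_i,\xi'\in V^\perp$. Then $|\zeta|\ge K$ and $\xi'^2=1+|\zeta|^2$, while $n_i:=-a_i^2=1-|\omega_i|^2\in(0,1]$. Put $O=\xi'/\sqrt{\xi'^2}$ and $x_i=a_i\cdot O$. Then
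$$|x_i|=\frac{|\hat\alpha_i\cdot\xi-\omega_i\cdot\zeta|}{\sqrt{1+|\zeta|^2}}<1+|\omega_i|,\qquad\text{so}\qquad n_i+x_i^2<4 .$$
With $y_i=x_i/\sqrt{n_i}$, the Cauchy-Schwarz inequality gives
$$|\hat a_1\cdot\hat a_3|+1\le1+|y_1y_3|+\sqrt{(1+y_1^2)(1+y_3^2)}\le2\sqrt{(1+y_1^2)(1+y_3^2)} .$$
As $|\hat a_1\cdot\hat a_2|\le1$ and $|\hat a_2\cdot\hat a_3|\le1$, the formula for $D$ in (\ref{det}) bounds the Gram determinant of $a_1,a_2,a_3$ by
$$n_1n_2n_3\,(|\hat a_1\cdot\hat a_3|+1)^2\le4n_2(n_1+x_1^2)(n_3+x_3^2)<64 .$$
So the $\alpha_i$ and the $\rho-2$ roots spanning $V$ generate a sublattice of finite index whose determinant has absolute value less than $2^{\rho-2}\cdot8\cdot64$. Thus $md<512$ if $\rho=3$, and $md<1024$ if $\rho=4$. This contradicts Claim \ref{disc}, as $49\cdot12=588$ and $49\cdot21=1029$.
\end{proof}

\begin{claim}
$\rho\ne2$.
\end{claim}

\begin{proof}
Let $\rho=2$. If both neighbours of $\alpha$ are short, Lemma \ref{threeshort} gives $md\le225<49\cdot5$. So we have consecutive sides $\alpha',\beta,\alpha,\alpha''$, of which only $\beta$ is long. Put
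$$X=\alpha\cdot\alpha'\ge3,\qquad x=\alpha\cdot\alpha''\in\{0,1,2\},\qquad mj=\beta\cdot\alpha'' .$$
We have $j\ge1$, as $D>0$ for $\beta,\alpha,\alpha''$. Lemma \ref{narrow} for these three sides gives
$$j\sqrt m/2<\eta(1+x/2)+\sqrt{(1+\eta^2)(2+x)} .$$
By Claim \ref{longfacet}, it follows that
$$mj^2<B(x,X):=\frac{4(2+x)\bigl(\sqrt{2+x}+\sqrt{X+2}\bigr)^2}{X-2} .$$
The function $B$ increases in $x$ and decreases in $X$. We shall use the following values:
\begin{gather*}
B(2,3)<288,\quad B(2,4)<159,\quad B(2,6)<94,\quad B(2,10)<60,\\
B(2,14)=48,\quad B(1,3)<189,\quad B(1,6)<63 .
\end{gather*}

Let $L'$ be the orthogonal projection of $L$ to $\beta^\perp$. As $\beta$ is primitive, $|\det L'|=d$. The lattice $L'$ contains $\alpha$, $\alpha'$ and $\pi:=\alpha''+j\beta/2$, where $\pi^2=mj^2/2-2$. The pairs $(\alpha,\alpha')$ and $(\alpha,\pi)$ span sublattices of some indices $i_1$ and $i_2$, so
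$$X^2-4=d\,i_1^2,\qquad mj^2+x^2-4=d\,i_2^2 .$$

Suppose that $j\ge2$. Then $mj^2\ge196$, which forces $X=3$, $x=2$, $j=2$ and $m\le71$. So $d=5$ and $m$ is five times a square. There is no such $m$ between $49$ and $71$.

Hence $j=1$ and $X\le13$. Now $\pi\notin L$ and $2\pi\in L$, so $L\cap\beta^\perp$ has even index in $L'$. Thus $i_1$ is even, $X$ is even, and $(X/2)^2-1=d(i_1/2)^2$. As $d\ge5$ and $d\equiv0,1\bmod4$, we get $(X,d)=(10,24)$ or $(6,8)$.

In the first case $m+x^2-4=24i_2^2$ lies in $[45,59]$, which is impossible. In the second case $m+x^2-4=8i_2^2$ lies in $[45,93]$, and so equals $72$. Then $m>63$, whence $x=2$ and $m=72$.

Put $y=\alpha'\cdot\alpha''\ge0$. In the plane spanned by $\alpha$ and $\alpha'$, the vector $\pi$ has products $2$ and $y$ with them, and has square $34$. This means $(8+24y+2y^2)/32=34$, so $y=18$. The Gram matrix of $\alpha,\alpha',\alpha''$ is therefore
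$$\left(\begin{array}{rrr}-2&6&2\\6&-2&18\\2&18&-2\end{array}\right).$$
Its determinant is $1152=2md$, so these roots form a basis of $L$. All its $2\times2$ minors are divisible by $16$, so $72$ annihilates $L^\vee/L$. But $\delta/144$ has order $144$ in that group.
\end{proof}

This proves Proposition \ref{nonelliptic}.

\section{The case of fifty points and proof of Theorem \ref{main} (3)}

\begin{proposition}\label{fifty}
The pair $(U,49)$ is of finite type.
\end{proposition}

\begin{proof}
Let $f,g$ be the standard basis of $U$. We write $(a,b,k)$ for $ag+bf-k\delta$, whose square is $2ab-98k^2$. Put $z=(5,10,1)$, so that $z^2=2$. The isometry $\iota(x)=-x+(x\cdot z)z$ sends $\delta$ to $-\delta$ modulo $49L$, so it preserves the roots. On the hyperbolic plane it is the half-turn about $z$. Consider the following roots, of which $r_5$ and $r_6$ are long:
$$\begin{array}{c|c|c|c|c}
i&r_i&r_i^2&r_i\cdot r_{i+1}&r_i\cdot z\\ \hline
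1&(4,12,1)&-2&2&2\\
2&(3,16,1)&-2&1&12\\
3&(5,39,2)&-2&2&49\\
4&(2,24,1)&-2&0&42\\
5&(0,49,1)&-98&98&147\\
6&(0,0,-1)&-98&0&98\\
7&(1,-1,0)&-2&2&5\\
8&(6,8,1)&-2&&2
\end{array}$$
Note that $r_8=\iota(r_1)$. Let $\Pi\subset L\otimes\R$ be the rational polyhedral cone defined by $x\cdot r_i\ge0$ and $x\cdot\iota(r_i)\ge0$ for all $i$. It contains $z$ in its interior.

Let $A_i$ be the closed arc of the circle at infinity on which $x\cdot r_i\le0$. As $|\hat r_i\cdot\hat r_{i+1}|\le1$, consecutive arcs meet. So $A=\bigcup A_i$ is connected. It contains $A_1$ and $\iota(A_1)$, and hence a closed half-circle as seen from $z$. Thus $A\cup\iota(A)$ is the whole circle, and no point of $\partial\sC$ is interior to $\Pi$. By convexity $\Pi\subset\overline\sC$.

So $\Pi$ is a finite cone bounded by walls. It contains a chamber, which is finite by (\ref{locfin}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
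If $\rho=1$, then $\Bir(S^{[n]})$ is finite by \cite[Cor. 5.2]{Og14a}. If $\rho\ge2$ and $m\ge49$, then Propositions \ref{elliptic}, \ref{nonelliptic} and \ref{fifty} show that $(N,m)$ is of finite type exactly when $m=49$ and $N\simeq U$. We conclude by Proposition \ref{criterion} (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{chow}]
Oguiso \cite[Sect. 5]{Og14b} shows that $S^{(n)}$ is a MDS whenever $\Aut(S)$ is finite. The first assertion thus follows from Theorem \ref{main} (3). The bound is optimal by the same theorem, since $\Aut(S)$ is finite when $\NS(S)\simeq U$. Finally, if $S^{[n]}$ is a MDS, then $n\le50$ and $\Aut(S^{[n]})$ is finite. For each such $n$, Theorem \ref{main} (1) leaves finitely many lattices.
\end{proof}

\begin{thebibliography}{DORV26}

\bibitem[Al12]{Al12} Allcock, D., {\em The reflective Lorentzian lattices of rank 3,} Mem. Amer. Math. Soc. {\bf 220} (2012).

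\bibitem[Am09]{Am09} Amerik, E., {\em On an automorphism of $Hilb^{[2]}$ of certain K3 surfaces,} arXiv:0907.3487.

\bibitem[BM14]{BM14} Bayer, A., Macr\`i, E., {\em MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations,} Invent. Math. {\bf 198} (2014) 505--590.

\bibitem[BC20]{BC20} Beri, P., Cattaneo, A., {\em On birational transformations of Hilbert schemes of points on K3 surfaces,} arXiv:2005.05187.

\bibitem[Ca18]{Ca18} Cattaneo, A., {\em Automorphisms of Hilbert schemes of points on a generic projective K3 surface,} arXiv:1801.05682.

\bibitem[De22]{De22} Denisi, F. A., {\em Pseudo-effective classes on projective irreducible holomorphic symplectic manifolds,} arXiv:2205.15148.

\bibitem[DORV26]{DORV26} Denisi, F. A., Onorati, C., Rizzo, F., Viktorova, S., {\em Birational automorphism groups in families of hyper-K\"ahler manifolds,} arXiv:2601.16090.

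\bibitem[DER25]{DER25} Dutta, U., Edwards, S., Raha, N., {\em Nef cones of Hilbert schemes of points on some K3 surfaces,} arXiv:2509.10724.

\bibitem[HK00]{HK00} Hu, Y., Keel, S., {\em Mori dream spaces and GIT,} Michigan Math. J. {\bf 48} (2000) 331--348.

\bibitem[Ma11]{Ma11} Markman, E., {\em A survey of Torelli and monodromy results for holomorphic-symplectic varieties,} Complex and differential geometry, Springer Proc. Math. {\bf 8} (2011) 257--322.

\bibitem[MY15]{MY15} Markman, E., Yoshioka, K., {\em A proof of the Kawamata-Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type,} Int. Math. Res. Not. (2015) 13563--13574.

\bibitem[Mt17]{Mt17} Matsushita, D., {\em On isotropic divisors on irreducible symplectic manifolds,} Adv. Stud. Pure Math. {\bf 74} (2017) 291--312.

\bibitem[Mo84]{Mo84} Morrison, D. R., {\em On K3 surfaces with large Picard number,} Invent. Math. {\bf 75} (1984) 105--121.

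\bibitem[Ni83]{Ni83} Nikulin, V. V., {\em Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections,} J. Soviet Math. {\bf 22} (1983) 1401--1475.

\bibitem[Ni85]{Ni85} Nikulin, V. V., {\em K3 surfaces with a finite group of automorphisms and a Picard group of rank three,} Proc. Steklov Inst. Math. {\bf 165} (1985).

\bibitem[Ni00]{Ni00} Nikulin, V. V., {\em On the classification of hyperbolic root systems of rank three,} Proc. Steklov Inst. Math. {\bf 230} (2000).

\bibitem[Og14a]{Og14a} Oguiso, K., {\em Automorphism groups of Calabi-Yau manifolds of Picard number two,} J. Algebraic Geom. {\bf 23} (2014) 775--795.

\bibitem[Og14b]{Og14b} Oguiso, K., {\em A question of Doctor Malte Wandel on automorphisms of the punctual Hilbert schemes of K3 surfaces,} arXiv:1402.4228.

\bibitem[PS71]{PS71} Piatetski-Shapiro, I. I., Shafarevich, I. R., {\em A Torelli theorem for algebraic surfaces of type K3,} Math. USSR Izv. {\bf 5} (1971) 547--588.

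\bibitem[Vi07]{Vi07} Vinberg, E. B., {\em Classification of 2-reflective hyperbolic lattices of rank 4,} Trans. Moscow Math. Soc. (2007) 39--66.

\bibitem[Yo26]{Yo26} Yoon, C., {\em Nef cones of the Hilbert schemes of points on generalized Cayley K3 surfaces,} arXiv:2602.04499.

\end{thebibliography}
\end{document}
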